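\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\ft}{\widehat{\chi_\Omega}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Periodicity of the spectrum for $n$ intervals]{A short proof of periodicity of the spectrum for $n$ intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bose and Madan that every spectrum of a finite union of intervals of total length $1$ is periodic, with an integer period. Parseval's identity shows that an approximate common denominator of the endpoints is an approximate period of the spectrum. Since the zeros of an exponential polynomial are isolated, it is then an exact period. In particular, one period serves for all spectra of the set.
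\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R$ be a measurable set with $|\Omega|=1$, and for $x\in\R$ put
$$e_x(t):=e^{2\pi i xt}\chi_\Omega(t),\qquad t\in\R.$$
If $E_\Lambda:=\{e_\lambda:\lambda\in\Lambda\}$ is an orthonormal basis of $L^2(\Omega)$, we call $\Lambda$ a \emph{spectrum}, $\Omega$ a \emph{spectral set} and $(\Omega,\Lambda)$ a \emph{spectral pair}. We say that $\Omega$ \emph{tiles} if some family of its translates partitions $\R$ up to a null set. A set $\Lambda$ is \emph{$d$-periodic} if $\Lambda+d=\Lambda$.
\medskip

These notions make sense in every dimension, and they owe much of their interest to a conjecture from \cite{Fug}.

\begin{conjecture}[Fuglede]
The spectral sets are exactly the sets that tile.
\end{conjecture}

Both implications fail in dimensions three and higher \cite{T}, \cite{KM}, \cite{FMM}, and counterexamples in the plane have been announced \cite{Zh}. On the line the conjecture holds for two intervals \cite{L}, and for three by \cite{BCKM} and the recent preprint \cite{Shi}.
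\medskip

Tilings of the line by a bounded set are periodic \cite{LW}, \cite{KL}, so the conjecture suggests that spectra are periodic too. Bose and Madan \cite{BM} proved this for finite unions of intervals. They embed the spectrum in a vector space carrying an indefinite form, and then use Landau's density theorem and a result on arithmetic progressions in spectra. Kolountzakis \cite{K} shortened their proof. He keeps the embedding and shows that every long window of the spectrum spans the same subspace. To do so he extracts a limit of translates, proves that the limit is again a spectrum, and compares dimensions. Iosevich and Kolountzakis \cite{IK} then treated all bounded measurable sets, using the F.~and M.~Riesz theorem and compactness in a space of symbolic sequences.
\medskip

In all three proofs one shows that a finite piece of the spectrum determines the rest, and finds such a piece occurring twice. Our aim is to bypass this step by reading off the period from the endpoints of $\Omega$. No embedding, limit of spectra or density theorem is needed. In section 2 we deduce one inequality from Parseval's identity, and in section 3 we combine it with the pigeonhole principle to prove the main theorem.

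\begin{theorem}[Bose and Madan]\label{main}
Suppose that $\Omega\subset\R$ is a union of $n$ intervals with $|\Omega|=1$, and that $\Lambda$ is a spectrum of $\Omega$. Then there are $d\in\N$ and $\mu_1,\dots,\mu_d\in[0,d)$ such that
$$\Lambda=\bigcup_{j=1}^d(\mu_j+d\Z).$$
\end{theorem}

The same proof identifies a period.

\begin{theorem}\label{common}
For $\Omega$ as above, every positive integer $q$ whose products with the endpoints of $\Omega$ are close enough to integers is a period of all spectra of $\Omega$. Consequently $\Omega$ has only finitely many spectra containing $0$.
\end{theorem}

Several ingredients come from earlier work. The use of the exponential polynomial $P$ below, and the remark that a spectrum has finitely many distinct gaps, are in \cite{BM}. Parseval's identity is combined with the decay of $\ft$ in \cite{K}, there to control limits of spectra. The passage from an approximate period to an exact one (Step 2) is the one-dimensional case of Favorov's proof \cite{Fav} that an almost periodic set with a discrete difference set is periodic. Step 3 is the usual computation of the density of a tiling. The finiteness in Theorem \ref{common} also follows from the proof in \cite{IK}. What appears to be new is the use of Lemma \ref{distance} to carry approximate periods from $P$ to $\Lambda$. This requires finitely many endpoints, so we do not recover the more general theorem of \cite{IK}.

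\section{The geometry of the zero set and the spectrum}

Fix a spectral pair $(\Omega,\Lambda)$ with $\Omega=\bigcup_{j=1}^n[a_j,b_j)$ and $|\Omega|=1$. After merging intervals we may assume that they are disjoint. Put
$$\ft(\xi):=\int_\Omega e^{2\pi i\xi t}\,dt,\qquad
P(\xi):=2\pi i\xi\,\ft(\xi)=\sum_{j=1}^n\left(e^{2\pi i b_j\xi}-e^{2\pi i a_j\xi}\right),$$
and let $\ZZ$ be the set of real zeros of $P$. Since $\langle e_x,e_y\rangle=\ft(x-y)$ and $P(0)=0$, orthogonality gives
\begin{equation}\label{orth}
\Lambda-\Lambda\subseteq\ZZ,
\end{equation}
and Parseval's identity for the unit vector $e_x$ reads
\begin{equation}\label{parseval}
\sum_{\mu\in\Lambda}|\ft(x-\mu)|^2=1,\qquad x\in\R.
\end{equation}

The function $P$ is entire and not identically zero, so $\ZZ$ has finitely many points in each bounded interval. Choose $\delta\in(0,1]$ with $\ZZ\cap(-\delta,\delta)=\{0\}$. By \eqref{orth}, distinct points of $\Lambda$ are at least $\delta$ apart.

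\subsection{The distance to $\Lambda$}

\begin{lemma}\label{distance}
Let $C:=2n/\delta$. For every $x\in\R$,
$$\dist(x,\Lambda)\le C\sup_{\mu\in\Lambda}|P(x-\mu)|.$$
\end{lemma}

\begin{proof}
Write $r$ for the distance and $m$ for the supremum, so that $m\le 2n$. We may assume $r>0$. On each side of $x$, the successive points of $\Lambda$ lie at distances at least $r,\ r+\delta,\ r+2\delta,\dots$ from $x$. Hence \eqref{parseval} gives
$$4\pi^2=\sum_{\mu\in\Lambda}\frac{|P(x-\mu)|^2}{(x-\mu)^2}
\le 2\sum_{k=0}^\infty\frac{m^2}{(r+k\delta)^2}
\le 2\left(\frac{m^2}{r^2}+\frac{m^2}{\delta r}\right).$$
One of the last two fractions must exceed $1$. Thus $r<m$ or $r<m^2/\delta$, and in either case $r\le Cm$.
\end{proof}

\subsection{The gaps of $\Lambda$}

As $|P|\le 2n$ on $\R$, the lemma puts every real number within $2nC$ of $\Lambda$. We can therefore list $\Lambda$ as an increasing sequence $(\lambda_k)_{k\in\Z}$, and by \eqref{orth} all gaps $\lambda_{k+1}-\lambda_k$ belong to the finite set
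$$F:=\ZZ\cap[0,4nC].$$
Each point of $F$ is isolated in $\ZZ$, so there is an $\eta\in(0,1)$ such that
\begin{equation}\label{isolated}
z\in F,\quad z'\in\ZZ,\quad |z-z'|<\eta\quad\Longrightarrow\quad z=z'.
\end{equation}

\section{Proof of periodicity}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1.} \emph{An approximate period.} Choose a positive integer $q$ with
\begin{equation}\label{dirichlet}
\sum_{j=1}^n\left(|e^{2\pi i a_jq}-1|+|e^{2\pi i b_jq}-1|\right)\le\frac{\eta}{3C}.
\end{equation}
This is possible by Dirichlet's pigeonhole argument: among the bounded vectors $(e^{2\pi i a_jl},e^{2\pi i b_jl})_{j=1}^n$, $l\in\N$, there are two as close as we please, and we let $q$ be the difference of their indices.

Then $|P(\xi+q)-P(\xi)|\le\eta/(3C)$ for all real $\xi$. Since $P(\lambda_k-\mu)=0$, we get $|P(\lambda_k+q-\mu)|\le\eta/(3C)$ for every $\mu\in\Lambda$. By Lemma \ref{distance}, for each $k$ there is a point $\nu_k\in\Lambda$ with
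$$|\nu_k-\lambda_k-q|\le\eta/3.$$

{\bf Step 2.} \emph{An exact period.} The numbers $\lambda_{k+1}-\lambda_k\in F$ and $\nu_{k+1}-\nu_k\in\ZZ$ differ by at most $2\eta/3$, so they are equal by \eqref{isolated}. Hence $d:=\nu_k-\lambda_k$ does not depend on $k$. We have $\Lambda+d\subseteq\Lambda$, and $d>0$ because $|d-q|<1/3$. Multiplication by $e^{2\pi i dt}$ is unitary, so $E_{\Lambda+d}$ is an orthonormal basis, and it cannot be a proper subset of the orthonormal set $E_\Lambda$. Thus $\Lambda+d=\Lambda$.
\medskip

{\bf Step 3.} \emph{The period is an integer.} Let $\mu_1,\dots,\mu_N$ be the points of $\Lambda$ in $[0,d)$, so that $\Lambda$ is the disjoint union of the cosets $\mu_j+d\Z$. Integrating \eqref{parseval} over $[0,d)$ and using Plancherel's theorem, we obtain
$$d=N\int_\R|\ft(\xi)|^2\,d\xi=N|\Omega|=N.$$
So $d\in\N$, and $\Lambda$ consists of exactly $d$ cosets of $d\Z$.
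\end{proof}

\begin{proof}[Proof of Theorem \ref{common}]
The constants $C$ and $\eta$ were chosen in terms of $\Omega$ alone, and the proof above applies to any positive integer $q$ satisfying \eqref{dirichlet}. The integers $d$ and $q$ differ by less than $1/3$, so $d=q$. Hence $q$ is a period of every spectrum. A spectrum containing $0$ is then determined by its intersection with $[0,q)$, which by \eqref{orth} is a subset of the finite set $\ZZ\cap[0,q)$.
\end{proof}

\end{document}
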